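\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\def\parag#1{\medskip\noindent{\textbf{#1.}}}

\title[A Short Proof of the Generalized Bohr-Mollerup Theorem]{A Short Proof of the Generalized Bohr-Mollerup Theorem for Higher Order Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 39B22, 39A06, 26A51; Secondary 33B15}
\keywords{Difference equation, higher order convexity, Bohr-Mollerup theorem, Newton interpolation, nested intervals}

\begin{document}

\begin{abstract}
Marichal and Zena\"idi extended the Bohr-Mollerup theorem to the equation $f(x+1)-f(x)=g(x)$, where $g$ is eventually convex or concave of some order $p$ and $\Delta^pg(n)\to 0$. We give a short proof of their existence and uniqueness theorems, uniform convergence included. The original proof estimates an interpolation error and then sums the estimate. The present one needs only the sign of that error and Pascal's rule. Two sequences with vanishing difference lie on opposite sides of zero, which gives uniqueness, or move in opposite directions, which gives existence. We also recover the error bounds that accompany these theorems and sharpen one of them.
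\end{abstract}

\maketitle

\section{Introduction}

Write $\R_+=(0,\infty)$ and $\Delta f(x)=f(x+1)-f(x)$. For a given $g\colon\R_+\to\R$, the equation
$$
\Delta f ~=~ g\qquad\text{on $\R_+$}
$$
always has solutions: choose $f$ at will on $(0,1]$ and let the equation do the rest. Adding a $1$-periodic function turns one solution into another, so the real problem is to pick out a distinguished one. The model answer is the theorem of Bohr and Mollerup \cite{BM} (see also Artin \cite{Art}): for $g(x)=\ln x$, the convex solutions are exactly the functions $c+\ln\Gamma(x)$ with $c\in\R$.

Krull \cite{Kru} and Webster \cite{Web} replaced the logarithm with any eventually concave function whose increments vanish at infinity. Marichal and Zena\"idi \cite{MZ} then reached functions of faster growth, such as $x\ln x$ and $\ln\Gamma(x)$, by using convexity of an arbitrary order $p\geq 0$ (see Definition~\ref{de:conv}). Their solution is the limit of the functions
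\begin{equation}\label{eq:fn}
f^p_n[g](x) ~=~ \sum_{k=1}^{n-1}g(k)-\sum_{k=0}^{n-1}g(x+k)+\sum_{j=1}^p\tbinom{x}{j}\,\Delta^{j-1}g(n),\qquad x>0.
\end{equation}
The two theorems below form the main result of their book \cite[Theorems 1.4 and 1.5]{MZ}. We include the uniform convergence obtained in \cite[Theorems 3.1 and 3.6]{MZ}. In both statements, $p\geq 0$ is an integer and $g\colon\R_+\to\R$ satisfies
\begin{equation}\label{eq:hyp}
\Delta^pg(n) ~\to~ 0\qquad\text{as $n\to\infty$ through the integers}.
\end{equation}

\begin{theorem}[Existence]\label{thm:E}
Assume \eqref{eq:hyp}, and let $g$ be eventually $p$-convex or eventually $p$-concave. Then $f^p_n[g]$ converges, uniformly on bounded subsets of\/ $\R_+$, to a function $f$ such that $\Delta f=g$ and $f(1)=0$. If $g$ is $p$-convex (resp.\ $p$-concave) on an unbounded interval $I\subset\R_+$, then $f$ is $p$-concave (resp.\ $p$-convex) on $I$. Every eventually $p$-convex or eventually $p$-concave solution differs from $f$ by a constant.
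\end{theorem}

The second theorem asks for no convexity property of $g$.

\begin{theorem}[Uniqueness]\label{thm:U}
Assume \eqref{eq:hyp}, and let $f\colon\R_+\to\R$ be an eventually $p$-convex or eventually $p$-concave solution to $\Delta f=g$. Then $f^p_n[g]$ converges to $f-f(1)$, uniformly on bounded subsets of\/ $\R_+$.
\end{theorem}

The case $p=0$ goes back to John \cite{Joh}, and the case $p=1$ is essentially that of Krull and Webster. Later accounts \cite{MZt,LM1,LM2} quote the general theorems from \cite{MZ}, and we know of no other proof of them in this form.

The proof in \cite{MZ} is quantitative. It shows that divided differences of a $p$-convex function increase in each node (Lemma~2.5 there), deduces an upper bound for the Newton interpolation error (Lemma~2.7), and sums this bound (Lemma~3.5). A separate argument, which compares errors of two different orders, shows that the limit solves the equation.

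Our proof dispenses with these four steps. We start from an \emph{arbitrary} solution $F$ and interpolate it twice, at the nodes $n,\ldots,n+p$ and at the nodes $n+1,\ldots,n+p+1$. By \eqref{eq:hyp}, the difference between the two errors at the point $n+x$ tends to zero. For $0<x\leq 1$, it remains to look at signs.
\begin{itemize}
\item If $F$ is $p$-convex, the two errors lie on opposite sides of zero, so they tend to zero. This is Theorem~\ref{thm:U}.
\item If $g$ is $p$-convex, the two errors move in opposite directions as $n$ grows, so they converge. Their limit is periodic, and removing it from $F$ gives the solution of Theorem~\ref{thm:E}.
\end{itemize}

\parag{Outline of the paper} Section~\ref{sec:pre} recalls Newton's formula and proves the only lemma we need. Both theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:comp}, on which these proofs do not depend, treats the remaining assertions of \cite[Theorems 3.1 and 3.6]{MZ}. Section~\ref{sec:hist} traces the origin of the ingredients.

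\parag{Notation and basic definitions} We put $\N=\{0,1,\ldots\}$ and $\N^*=\{1,2,\ldots\}$. The integer $p\in\N$ is fixed throughout, and $n$ ranges over $\N^*$. A function has a property \emph{eventually} if it has it on some interval $[m,\infty)$. Monotonicity and the word ``between'' are meant in the wide sense. For $h\colon\R_+\to\R$ and $a>0$, we set
\begin{equation}\label{eq:rho}
\rho_a[h](x) ~=~ h(a+x)-\sum_{j=0}^p\tbinom{x}{j}\,\Delta^jh(a),\qquad x>-a.
\end{equation}
This function is denoted by $\rho^{p+1}_a[h]$ in \cite{MZ}.

\section{Preliminaries}\label{sec:pre}

\subsection{Newton interpolation}

For distinct points $x_0,\ldots,x_k$, the divided difference $h[x_0,\ldots,x_k]$ is the coefficient of $t^k$ in the polynomial of degree at most $k$ that agrees with $h$ at these points. By Lagrange's formula,
\begin{equation}\label{eq:dd}
h[x_0,\ldots,x_k] ~=~ \sum_{i=0}^k\frac{h(x_i)}{\prod_{j\neq i}(x_i-x_j)}\,.
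\end{equation}
Since $h(a+k)=(1+\Delta)^kh(a)$ for $k\in\N$, the function $\rho_a[h]$ vanishes at $0,\ldots,p$. Hence $\rho_a[h](x)$ is the error at $a+x$ when $h$ is interpolated at $a,\ldots,a+p$. For $x\notin\{0,\ldots,p\}$, we have Newton's error formula
\begin{equation}\label{eq:newton}
\rho_a[h](x) ~=~ x(x-1)\cdots(x-p)\;h[a,\ldots,a+p,a+x].
\end{equation}
Indeed, adding the node $a+x$ changes the interpolating polynomial by a constant multiple of $(t-a)\cdots(t-a-p)$, and that constant is the new coefficient of $t^{p+1}$.

\subsection{Higher order convexity and concavity}

\begin{definition}\label{de:conv}
A function $h$ is \emph{$p$-convex} on an interval $I$ if $h[x_0,\ldots,x_{p+1}]\geq 0$ whenever $x_0,\ldots,x_{p+1}\in I$ are distinct. It is \emph{$p$-concave} on $I$ if $-h$ is $p$-convex on $I$.
\end{definition}

By \eqref{eq:dd}, each of these properties passes to sums and to pointwise limits. If $I$ is unbounded above, each also passes from $h$ to the translates $x\mapsto h(x+k)$ with $k\geq 0$. A polynomial of degree at most $p$ has both properties.

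\subsection{A sign lemma}

We compare the errors made at the same point $a+x$ with two consecutive sets of nodes.

\begin{lemma}\label{lem:key}
Let $h\colon\R_+\to\R$, $a>0$, and $x>0$.
\begin{enumerate}
\item[(a)] We have
$$
\rho_a[h](x)-\rho_{a+1}[h](x-1) ~=~ \tbinom{x-1}{p}\,\Delta^{p+1}h(a).
$$
\item[(b)] If $h$ is $p$-convex on $[a,\infty)$ and $x\leq p+1$, then
$$
\varepsilon_x\,\rho_{a+1}[h](x-1) ~\leq~ 0 ~\leq~ \varepsilon_x\,\rho_a[h](x),
$$
where $\varepsilon_x=1$ if $\binom{x-1}{p}\geq 0$, and $\varepsilon_x=-1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta^jh(a+1)=\Delta^jh(a)+\Delta^{j+1}h(a)$, Pascal's rule gives
$$
\sum_{j=0}^p\tbinom{x-1}{j}\,\Delta^jh(a+1) ~=~ \sum_{j=0}^p\tbinom{x}{j}\,\Delta^jh(a)+\tbinom{x-1}{p}\,\Delta^{p+1}h(a),
$$
which is (a). If $h$ is $p$-convex on $[a,\infty)$, then \eqref{eq:newton} shows that $\rho_a[h](x)$ and $\rho_{a+1}[h](x-1)$ are nonnegative multiples of
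$$
x\,\tbinom{x-1}{p}\qquad\text{and}\qquad (x-p-1)\,\tbinom{x-1}{p},
$$
respectively. (This is also true at a node, where the error is zero.) As $x-p-1\leq 0<x$, we obtain (b).
\end{proof}

\section{Uniqueness and existence results}

\subsection{Proofs of the main results}\label{sec:main}

Assume \eqref{eq:hyp}. Let $F\colon\R_+\to\R$ be any solution to $\Delta F=g$ with $F(1)=0$, and put $r_n=\rho_n[F]$. In \eqref{eq:rho}, substitute
$$
F(n+x) = F(x)+\sum_{k=0}^{n-1}g(x+k),\qquad F(n) = \sum_{k=1}^{n-1}g(k),
$$
and $\Delta^jF=\Delta^{j-1}g$ for $j\geq 1$. In view of \eqref{eq:fn}, the result is
\begin{equation}\label{eq:split}
f^p_n[g](x) ~=~ F(x)-r_n(x),\qquad x>0.
\end{equation}
Moreover, Lemma~\ref{lem:key}(a) reads
\begin{equation}\label{eq:gap}
r_n(x)-r_{n+1}(x-1) ~=~ \delta_n(x),\qquad x>0,
\end{equation}
where $\delta_n(x)=\binom{x-1}{p}\,\Delta^pg(n)$ tends to zero uniformly on bounded sets. Hence, for $k\in\N^*$, uniform convergence of $r_n$ passes from $(k-1,k]$ to $(k,k+1]$, with the same limit at $x$ as at $x-1$. We record this as follows.
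\begin{itemize}
\item[$(*)$] \emph{If $r_n$ converges uniformly on $(0,1]$, then it converges uniformly on bounded subsets of\/ $\R_+$, and its limit is $1$-periodic.}
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
After changing the signs of $f$ and $g$ if needed, $f$ is $p$-convex on some interval $[m,\infty)$. Take $F=f-f(1)$, and let $0<x\leq 1$ and $n\geq m$. By Lemma~\ref{lem:key}(b), zero lies between $r_n(x)$ and $r_{n+1}(x-1)$, so $|r_n(x)|\leq|\delta_n(x)|$ by \eqref{eq:gap}. Thus $r_n\to 0$ uniformly on $(0,1]$, and the theorem follows from $(*)$ and \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
After changing its sign if needed, $g$ is $p$-convex on some interval $[m,\infty)$. Take for $F$ the solution that vanishes on $(0,1]$. Fix $0<x\leq 1$ and put
$$
u_n ~=~ \varepsilon_x\,r_n(x),\qquad v_n ~=~ \varepsilon_x\,r_{n+1}(x-1).
$$
By \eqref{eq:rho} we have $r_{n+1}-r_n=\rho_n[\Delta F]=\rho_n[g]$. For $n\geq m$, Lemma~\ref{lem:key}(b) therefore gives
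$$
v_{n+1}-v_n ~=~ \varepsilon_x\,\rho_{n+1}[g](x-1) ~\leq~ 0 ~\leq~ \varepsilon_x\,\rho_n[g](x) ~=~ u_{n+1}-u_n.
$$
So $u_n$ increases and $v_n$ decreases, while $|v_n-u_n|=|\delta_n(x)|\to 0$. The two sequences thus have a common limit, which lies between $u_n$ and $v_n$ for all $n\geq m$. In particular, $r_n(x)$ converges and is within $|\delta_n(x)|$ of its limit for $n\geq m$, so the convergence is uniform on $(0,1]$.

By $(*)$ and \eqref{eq:split}, $f^p_n[g]$ converges uniformly on bounded subsets of $\R_+$ to $f=F-\omega$, where $\omega$ is $1$-periodic. Hence $\Delta f=g$.

By \eqref{eq:fn}, $f^p_n[g]$ is a polynomial of degree at most $p$ minus a sum of translates of $g$. If $g$ is $p$-convex (resp.\ $p$-concave) on an unbounded interval $I\subset\R_+$, then $f^p_n[g]$ is $p$-concave (resp.\ $p$-convex) on $I$, and so is its limit $f$. Theorem~\ref{thm:U} now gives both $f(1)=0$ and the uniqueness assertion.
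\end{proof}

\subsection{Error bounds and asymptotic properties}\label{sec:comp}

The refined statements \cite[Theorems 3.1 and 3.6]{MZ} also contain two error bounds and two asymptotic properties. We now derive all four. The first bound appears there as assertion (b) below, with $\lceil x\rceil$ in place of the factor $\max\{1,\lceil x\rceil-p\}$, which is never larger. The second bound is assertion (c). For this one only, we move the nodes as in \cite[Lemma~2.7]{MZ}.

\begin{proposition}\label{prop:err}
Let $g$ and $f$ be as in Theorem~\ref{thm:E}, let $x>0$, and suppose that $g$ is $p$-convex or $p$-concave on $[n,\infty)$.
\begin{enumerate}
\item[(a)] If $x\leq p+1$, then $f(x)-f^p_n[g](x)$ lies between $0$ and $\binom{x-1}{p}\,\Delta^pg(n)$.
\item[(b)] We have
$$
|f(x)-f^p_n[g](x)| ~\leq~ \max\{1,\lceil x\rceil-p\}\,\big|\tbinom{x-1}{p}\big|\,|\Delta^pg(n)|.
$$
\item[(c)] If $p\geq 1$, then
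$$
|f(x)-f^p_n[g](x)| ~\leq~ \big|\tbinom{x-1}{p}\big|\,|\Delta^{p-1}g(n+x)-\Delta^{p-1}g(n)|.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Take $F=f$, so that $f-f^p_n[g]=r_n$ on $\R_+$. By Theorem~\ref{thm:E}, $f$ or $-f$ is $p$-convex on $[n,\infty)$. Lemma~\ref{lem:key}(b) and \eqref{eq:gap} then give (a), and hence (b) for $x\leq p+1$.

For $x>p+1$, we prove (b) by induction on $\lceil x\rceil$, for all admissible $n$ at once. By \eqref{eq:newton}, the numbers $\Delta^{p+1}g(k)=\rho_k[g](p+1)$ with $k\geq n$ have a common sign. So $\Delta^pg(k)$ tends monotonically to zero, and $|\Delta^pg(n+1)|\leq|\Delta^pg(n)|$. Since also $0\leq\binom{x-2}{p}\leq\binom{x-1}{p}$, we get $|\delta_{n+1}(x-1)|\leq|\delta_n(x)|$. Now \eqref{eq:gap} and the induction hypothesis yield
$$
|r_n(x)| ~\leq~ (\lceil x\rceil-1-p)\,|\delta_{n+1}(x-1)|+|\delta_n(x)| ~\leq~ (\lceil x\rceil-p)\,|\delta_n(x)|.
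$$

For (c), we may assume that $x\notin\{1,\ldots,p\}$, since otherwise $r_n(x)=0$. Recall that $\Delta^pf(t)=p!\,f[t,\ldots,t+p]$. Add $x$ to the nodes $n,\ldots,n+p$, one at a time and in this order. The recurrence relation for divided differences gives
$$
\Delta^pf(n+x)-\Delta^pf(n) ~=~ p!\,x\,\sum_{k=0}^pf[n+x,\ldots,n+x+k,\,n+k,\ldots,n+p].
$$
The summands have a common sign. After multiplication by $\binom{x-1}{p}$, the contribution of $k=0$ to the right side is $r_n(x)$, by \eqref{eq:newton}. As $\Delta^pf=\Delta^{p-1}g$, this proves (c).
\end{proof}

\begin{example}[The gamma function]
Take $g(x)=\ln x$ and $p=1$. Proposition~\ref{prop:err}(a) says that, for $0<x\leq 2$ and $n\in\N^*$, the number $\Gamma(x)$ lies between
$$
\frac{(n-1)!\;n^x}{x(x+1)\cdots(x+n-1)}\qquad\text{and}\qquad\frac{n!\;(n+1)^{x-1}}{x(x+1)\cdots(x+n-1)}\,.
$$
For $0<x\leq 1$, these two forms of Gauss' limit correspond to the sequences $u_n$ and $v_n$ in the proof of Theorem~\ref{thm:E}.
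\end{example}

In the notation of \cite{MZ}, the conclusions of the next proposition read $f\in\mathcal{R}^{p+1}_{\mathrm{S}}$ and $g\in\mathcal{R}^p_{\mathrm{S}}$.

\begin{proposition}
Let $\mathrm{S}$ be $\N$ or $\R$, and suppose that $\Delta^pg(a)\to 0$ as $a\to\infty$ in $\mathrm{S}$. Let $f$ be an eventually $p$-convex or eventually $p$-concave solution to $\Delta f=g$, such as the one provided by Theorem~\ref{thm:E}. Then, for each $x>0$,
$$
\rho_a[f](x) ~\to~ 0\qquad\text{and}\qquad g(a+x)-\sum_{j=0}^{p-1}\tbinom{x}{j}\,\Delta^jg(a) ~\to~ 0
$$
as $a\to\infty$ in $\mathrm{S}$.
\end{proposition}

\begin{proof}
For $0<x\leq 1$ and large $a$, Lemma~\ref{lem:key} gives $|\rho_a[f](x)|\leq|\binom{x-1}{p}\,\Delta^pg(a)|$. This proves the first limit on $(0,1]$, and Lemma~\ref{lem:key}(a) carries it from $x-1$ to $x$. By Pascal's rule, the second expression equals $\rho_a[f](x+1)-\rho_a[f](x)$.
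\end{proof}

\subsection{Historical notes}\label{sec:hist}

The closest earlier work is \cite[Chapters 2 and 3]{MZ}. Besides the statements, we have taken from it the use of the interpolation error \eqref{eq:rho} and of its sign, identity \eqref{eq:split}, and the observation that $f$ inherits its convexity property from the functions $f^p_n[g]$. For $x\leq 1$, Proposition~\ref{prop:err}(a) also follows from \cite[Lemma~2.7]{MZ}. An error evaluated to the left of the nodes appears in \cite[Appendix~E]{MZ}, where it serves to refine inequalities.

When $p=1$ and $x\leq 1$, Lemma~\ref{lem:key}(b) places the graph of a convex function between a chord and the extension of the next chord. A comparison of this kind is the heart of the classical proof of the Bohr-Mollerup theorem \cite{Art}. Still for $p=1$, the monotonicity of the approximants on $(0,1]$ is used in Webster's existence proof \cite{Web}.

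For general $p$, it is classical that a $p$-convex function lies alternately above and below its interpolating polynomials; see Popoviciu \cite{Pop} and Bullen \cite{Bul}. Lemma~\ref{lem:key}(a) is the equally spaced case of the relation between neighboring interpolants that underlies the Aitken-Neville scheme. Bounding two remainders of opposite signs by their difference is the idea of Steffensen's error test \cite{Ste}. Kuczma and Ardjomande studied the equation $\Delta f=g$ for general $p$ before Marichal and Zena\"idi, with more complicated representation formulas. We know their work only through the account in \cite[Chapter~1 and Section~3.3]{MZ}.

\section{Conclusion}

What we add to these ingredients is the pairing of $r_n(x)$ with $r_{n+1}(x-1)$ for an arbitrary solution $F$. The single relation \eqref{eq:gap} then closes the gap between the two sequences, makes the convergence uniform, extends it beyond $(0,1]$, and shows that the limit solves the difference equation. Uniqueness and existence become the same sign argument, applied once to $f$ and once to $g$.

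The proof also shows how little convexity the convergence of $f^p_n[g]$ requires. With $h=f$ or $h=g$, it only uses that the divided differences $h[n,\ldots,n+p,t]$ with $0<|t-n|<1$ have a common sign for all large integers $n$.

\end{document}
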